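\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

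\title{Formal group laws and $H$-space structures on $Q_0S^0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that loop sum and composition give inequivalent $H$-space
structures on the space of stable self-maps of spheres at every odd
prime $p$. Thus $p$-local stable cohomotopy is not naturally isomorphic
to its group of units. More generally, every formal group law over the
$p$-adic integers defines a multiplication on the $p$-localization of
$Q_0S^0$, and we classify the resulting $H$-spaces. There are infinitely
many, and a complete invariant is the $p$-adic valuation of $1-u$, where
$u$ is the unit root of Frobenius. We also show that under loop sum
$Q_0S^0$ is indecomposable as an $H$-space at every prime, although as a
space it is the product of the image and the cokernel of $J$.
\end{abstract}

\maketitle

\section*{Introduction}

The space $Q_0S^0$ of stable self-maps of spheres of degree zero is an
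$H$-space under loop sum. Adding the identity map identifies it with the
space $SG$ of stable self-maps of degree one, which is an $H$-space under
composition. On connected complexes $X$, the first $H$-space represents
the reduced stable cohomotopy group $\widetilde{\pi}^0(X)$ and the second
represents the group of units $1+\widetilde{\pi}^0(X)$. An equivalence of
$H$-spaces between them would therefore be a natural logarithm
\[
  1+\widetilde{\pi}^0(X) \stackrel{\cong}{\longrightarrow}
  \widetilde{\pi}^0(X).
\]
Since the homotopy groups are finite, one can look for such a logarithm
one prime at a time.

For $K$-theory the corresponding problem has a positive solution.
Atiyah--Segal \cite{AS} showed that the additive and multiplicative
$H$-space structures on $BSU$ become equivalent after $p$-completion, and
Adams--Priddy \cite{AP} showed the same for the infinite loop structures.
Rezk \cite{Rez} studied a logarithm which exists for every commutative
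ring spectrum, but it takes values in a $K(n)$-localization.

For the sphere, the problem was settled at the prime $2$ by Milgram's
calculation \cite{Mil}: the Pontryagin algebra $H_*(SG;\mathbb{F}_2)$ has
exterior generators, while $H_*(Q_0S^0;\mathbb{F}_2)$ is polynomial. At an
odd prime this argument is not available, because the two Pontryagin
algebras are isomorphic \cite[Parts I and II]{CLM}. The infinite loop
structures are known to differ, since the image of $J$ splits off $SG$ as
an infinite loop space \cite[Chapter VIII]{May} but does not split off
the sphere spectrum. The usual obstruction to the latter splitting is the
$p$-fold Toda bracket $\beta_1\in\langle\alpha_1,\dots,\alpha_1\rangle$,
which is not an invariant of the $H$-space structure. As far as we know,
the question for $H$-spaces has remained open at all odd primes. Our
first result, proved as Theorem \ref{thm:SG}, answers it.

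\begin{maintheorem}\label{mthm:SG}
Let $p$ be an odd prime. Every $H$-map
\[ SG_{(p)} \longrightarrow (Q_0S^0)_{(p)} \]
is zero on the first nontrivial homotopy group $\pi_{2p-3}\cong\Z/p$. In
particular $SG$ and $Q_0S^0$ are not equivalent as $H$-spaces at $p$.
\end{maintheorem}

Write $Y$ for the $p$-localization of $Q_0S^0$. In terms of the ring
structure of stable cohomotopy, loop sum and composition are the
multiplications $x+y$ and $x+y+xy$ on $Y$. Any formal group law $F$ over
$\Zp$ gives a multiplication $F(x,y)$ in the same way, and we denote the
resulting $H$-space by $Y_F$. Write the logarithm of $F$ as
$\sum_n \kappa_n t^n/n$ and put $b_i=\kappa_{p^i}$. The \emph{unit root}
of $F$ is
\[
  u(F)=\begin{cases}
     \lim_{i\to\infty} b_{i+1}/b_i & \text{if $b_1$ is a unit in $\Zp$},\\
     0 & \text{otherwise},
  \end{cases}
\]
and we let $\delta(F)\in\{0,1,2,\dots,\infty\}$ be the $p$-adic valuation
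of $1-u(F)$. The additive law has $\delta=0$ and the multiplicative law
has $\delta=\infty$. The main result of the paper is the following
classification, which is Theorem \ref{thm:Classification} below.

\begin{maintheorem}\label{mthm:Classification}
Let $p$ be an odd prime, and let $F$ and $F'$ be formal group laws over
$\Zp$. Then $Y_F$ and $Y_{F'}$ are equivalent as $H$-spaces if and only
if $\delta(F)=\delta(F')$. Every value in $\{0,1,2,\dots,\infty\}$ is
attained by $\delta$.
\end{maintheorem}

So the failure in Theorem \ref{mthm:SG} is exceptional. For every formal
group law with $b_1\not\equiv 1 \pmod p$, including all those of height
at least two, the $F$-sum on stable cohomotopy is naturally isomorphic to
the ordinary sum, even when the logarithm of $F$ has unbounded
denominators. If $F$ is the formal group of an elliptic curve $C$ with
good reduction, then $\delta(F)$ is the $p$-adic valuation of the number
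of points of $C$ over $\Fp$ (Example \ref{ex:Elliptic}).

As a space, $Y$ is the product of the image of $J$ and the cokernel of
$J$ (see \cite{May}). The obstruction behind Theorems \ref{mthm:SG} and
\ref{mthm:Classification} also shows that no such decomposition respects
loop sum. This holds at all primes and is proved as Theorem
\ref{thm:Atomic}.

\begin{maintheorem}\label{mthm:Atomic}
Let $p$ be any prime, and give $Y$ the loop sum. An $H$-map $Y\to Y$ is
an equivalence if it is nonzero on $\pi_{2p-3}$, and otherwise it is
nilpotent on every homotopy group. Consequently $Y$ is not equivalent as
an $H$-space to a product of two noncontractible $H$-spaces.
\end{maintheorem}

The proofs take place in Burnside rings. Constructing operations in
stable cohomotopy from finite sets goes back to Segal \cite{Seg74}; see
also Guillot \cite{Gui}. By Carlsson's theorem \cite{Car}, all operations
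can be read off from the Burnside rings of finite $p$-groups. We study
them with a filtration by subconjugacy, a technique which Ragnarsson
\cite{Rag} applied to stable maps between $p$-completed classifying
spaces. An additive operation is triangular for this filtration, and it
is invertible when its diagonal entries are units. The negative results
come from a congruence in the Burnside rings of iterated wreath products.
The positive results come from an exponential built from symmetric powers
and Cartier's theory of curves. For the multiplicative law this is a form
of the classical exponential associated with the image of $J$
\cite[Chapter VIII]{May}.

\smallskip
Theorem \ref{mthm:SG} implies that the two multiplications already differ
on some finite Postnikov section (Corollary \ref{cor:Finite}), but we
obtain no bound for its height. We also do not know whether the groups
$\widetilde{\pi}^0(X)_{(p)}$ and $(1+\widetilde{\pi}^0(X))_{(p)}$ can be
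abstractly non-isomorphic for a single finite complex $X$ and odd $p$.

\smallskip
Section \ref{sec:Preliminaries} collects the background and translates
the problem into algebra. The filtration is set up in Section
\ref{sec:Triangularity}. Section \ref{sec:Additive} contains the
congruence and the proof of Theorem \ref{mthm:Atomic}. The exponentials
are constructed in Section \ref{sec:Exponentials}, and Theorems
\ref{mthm:SG} and \ref{mthm:Classification} are deduced in Section
\ref{sec:Classification}.

\section{Preliminaries}\label{sec:Preliminaries}

Throughout, $p$ is a prime and $\nu$ is the $p$-adic valuation, with
$\nu(0)=\infty$. The cyclic group of order $n$ is $C_n$. The \emph{rank}
of a finite $p$-group $Q$ is the dimension of its Frattini quotient
$Q/\Phi(Q)$. We write $\gb{r}{j}$ for the number of $j$-dimensional
subspaces of $\Fp^r$; it is congruent to $1$ modulo $p$ for $0\le j\le r$.

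By a \emph{functor} we mean a contravariant functor on the category of
finite $p$-groups and all homomorphisms. We often use the fact that a
group homomorphism between finitely generated $\Zp$-modules is
$\Zp$-linear and continuous. An $H$-map is a map which commutes with the
multiplications up to homotopy.

\subsection{Burnside rings}
For a finite group $G$, let $A(G)$ be the Burnside ring tensored with
$\Zp$. For $Q\le G$ the \emph{mark} $m_Q\colon A(G)\to\Zp$ is the ring
homomorphism which counts $Q$-fixed points. The marks embed $A(G)$ with
finite index in a product of copies of $\Zp$, one for each conjugacy
class of subgroups \cite{Die}. A homomorphism $\varphi\colon G'\to G$
induces a ring homomorphism $\varphi^*$ with
$m_Q(\varphi^*x)=m_{\varphi(Q)}(x)$.

\begin{definition}
For a finite $p$-group $P$, let $I(P)\subseteq A(P)$ be the kernel of
$m_1$. Let $K(P)\subseteq I(P)$ consist of the elements whose marks
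vanish at all cyclic subgroups.
\end{definition}

Both $I$ and $K$ are functors. The elements $[P/R]-|P:R|$, for $R$
running over the conjugacy classes of proper subgroups, form a basis of
$I(P)$. All marks of an element of $I(P)$ lie in $p\Zp$. An element
belongs to $K(P)$ exactly when it restricts to zero on every cyclic
subgroup. In particular $K(P)=0$ when $P$ is cyclic.

The linear function $\orb_Q$ which counts $Q$-orbits is given by
Burnside's lemma,
\begin{equation}\label{eq:Orbits}
  \orb_Q(x)=\frac{1}{|Q|}\sum_{g\in Q}m_{\langle g\rangle}(x).
\end{equation}
Applying the same lemma to the action of a finite group $W$ on the
$Q$-fixed points of a $(Q\times W)$-set gives
\begin{equation}\label{eq:Congruence}
  \frac{1}{|W|}\sum_{g\in W}m_{Q\times\langle g\rangle}(x)\in\Zp
  \qquad\text{for all } x\in A(Q\times W).
\end{equation}

For a $p$-group $Q$ of rank $r$, let $e_Q\in A(Q)\otimes\Q$ be the
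element with mark $1$ at $Q$ and mark $0$ at every proper subgroup.
M\"obius inversion \cite{Glu} gives
\begin{equation}\label{eq:Idempotent}
  e_Q=\sum_{j=0}^{r}(-1)^j p^{\binom{j}{2}-j}
      \sum_{\substack{\Phi(Q)\le R\le Q\\ |Q:R|=p^j}}[Q/R].
\end{equation}
The inner sum has $\gb{r}{j}$ terms, and in each of them
$Q/R\cong C_p^j$.

\subsection{The Segal conjecture}
The space $Y=(Q_0S^0)_{(p)}$ is the basepoint component of the zeroth
space of the $p$-complete sphere spectrum. For a connected complex $X$,
the set $[X,Y]$ is therefore the augmentation ideal of the $p$-adic
stable cohomotopy ring of $X$. Because the homotopy groups of $Y$ are
finite, $[X,Y]$ is the inverse limit of the finite sets $[X',Y]$, where
$X'$ runs over the finite connected subcomplexes of $X$ \cite{Sul}. We
give it the resulting profinite topology.

By the Barratt--Priddy--Quillen theorem \cite{BP}, the standard map
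$B\Sigma_\infty\to Y$ is an isomorphism in mod $p$ homology. We use the
Segal conjecture in the following form.

\begin{theorem}[\cite{Car,MM}]\label{thm:Segal}
For a finite $p$-group $P$ there is a natural isomorphism from $A(P)$ to
the $p$-adic stable cohomotopy ring of $BP$, compatible with transfers.
It identifies $I(P)$ with $[BP,Y]$. For a $P$-set $X$ with $n$ elements,
it sends $[X]-n$ to the composite
$BP\to B\Sigma_n\to B\Sigma_\infty\to Y$.
\end{theorem}

Subgroups of finite index in $I(P)$ are open, so the bijection
$I(P)\to[BP,Y]$ is continuous and hence a homeomorphism. For other finite
groups we have the usual description by stable elements.

\begin{lemma}\label{lem:Stable}
For a finite group $G$, restriction identifies $[BG,Y]$ with the set of
families $x_P\in I(P)$, indexed by the $p$-subgroups $P\le G$, which are
compatible with inclusions and conjugations.
\end{lemma}
\begin{proof}
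By \cite[Section 5]{Rag} there are $p$-subgroups $P_j\le G$ and
coefficients $a_j\in\Zp$ with two properties. First,
$\sum_j a_j\tr_{P_j}^G\res^G_{P_j}$ is the identity on the $p$-adic
stable cohomotopy of $BG$. Second, $\epsilon=\sum_j a_j[G/P_j]$ has mark
$1$ at every $p$-subgroup. The first property shows that restriction is
injective. Given a compatible family, the double coset formula shows that
$\sum_j a_j\tr_{P_j}^G(x_{P_j})$ restricts on $P$ to
$\res^G_P(\epsilon)\cdot x_P$. This equals $x_P$ by the second property.
\end{proof}

\begin{proposition}\label{prop:Yoneda}
For $k\ge1$, the assignment $f\mapsto f_*$ is a bijection from $[Y^k,Y]$
to the set of continuous natural transformations $I^k\to I$ of set-valued
functors.
\end{proposition}
\begin{proof}
Each $f_*$ is continuous, since it is compatible with restriction to
finite subcomplexes. The map $B\Sigma_\infty^k\to Y^k$ is a mod $p$
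homology isomorphism, so
\[
  [Y^k,Y]\cong[B\Sigma_\infty^k,Y]\cong\varprojlim_n\,[B\Sigma_n^k,Y].
\]
A $p$-subgroup $P\le\Sigma_n^k$ comes with $k$ permutation
representations $X_1,\dots,X_k$. The tuple
\[ \xi_P=([X_1]-n,\dots,[X_k]-n)\in I(P)^k \]
is represented by $BP\to B\Sigma_n^k\to Y^k$. By Lemma \ref{lem:Stable},
a class $f\in[Y^k,Y]$ is determined by the elements $f_*(\xi_P)$, and any
choice of elements which is compatible with inclusions, conjugations and
the passage from $n$ to $n+1$ comes from some $f$. This proves
injectivity.

If $\theta$ is a continuous natural transformation, the elements
$\theta(\xi_P)$ are compatible. So there is an $f$ with
$f_*(\xi_P)=\theta(\xi_P)$ for all $n$ and $P$. Now let $X_1,\dots,X_k$
be finite $P'$-sets for any $p$-group $P'$. After adding fixed points we
may assume that they have the same cardinality, and then the tuple
$([X_i]-|X_i|)_i$ is pulled back from some $\xi_P$ along a surjection
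$P'\to P$. Hence $f_*$ and $\theta$ agree on all such tuples. These are
dense in $I(P')^k$, because the nonnegative integers are dense in $\Zp$.
\end{proof}

\subsection{Formal group laws}\label{sub:FGL}
All formal group laws are commutative, one-dimensional and defined over
$\Zp$. Laws other than the additive one will only be considered for odd
$p$. The logarithm of $F$ has the form $\ell_F(t)=\sum_n\kappa_nt^n/n$
with $\kappa_n\in\Zp$ and $\kappa_1=1$, and we put $b_i=\kappa_{p^i}$. We
need the following standard facts \cite{Haz,Hon}.

\begin{itemize}
\item[(F1)] (Cartier) The law $F$ is strictly isomorphic over $\Zp$ to a
law with logarithm $\sum_i b_it^{p^i}/p^i$. Laws with a logarithm of this
form are called \emph{$p$-typical}.
\item[(F2)] (Honda) For each $u\in\Zp$ there is a law $F_u$ with
logarithm $\sum_i u^it^{p^i}/p^i$. If $b_1$ is a unit, that is, if $F$
has height one, then the limit $u=\lim b_{i+1}/b_i$ exists and $F$ is
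strictly isomorphic over $\Zp$ to $F_u$.
\item[(F3)] For $a\ge1$, the series $\ell_F$ defines an isomorphism from
$(p^a\Zp,+_F)$ to $(p^a\Zp,+)$.
\end{itemize}

Fact (F3) is where we need $p$ to be odd: for $n\ge2$ we then have
$n-1>\nu(n)$, so the linear term of $\ell_F$ dominates on $p\Zp$.

Elements of $[X',Y]$ are nilpotent when $X'$ is a finite connected
complex. Hence the series $F(\mathrm{pr}_1,\mathrm{pr}_2)$ converges in
$[Y\times Y,Y]$. It defines a homotopy associative and homotopy
commutative $H$-space $Y_F$. The additive law gives loop sum. The
multiplicative law gives $SG_{(p)}$, since composition of stable maps
represents the product in stable cohomotopy.

\begin{definition}
Let $I_F(P)=[BP,Y_F]$ be the set $I(P)$ with the group law
$x+_Fy=F(x,y)$, and let $K_F(P)$ be the subgroup with underlying set
$K(P)$. For $Q\le P$ put
\[ L_Q(x)=\ell_F(m_Q(x)). \]
\end{definition}

By (F3), the maps $L_Q$ embed $I_F(P)$ as a closed subgroup of a finite
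product of copies of $\Zp$. Thus $I_F$ is a functor with values in
finitely generated free $\Zp$-modules, the $L_Q$ are linear, and the
$p$-adic topology of $I_F(P)$ is that of $I(P)$. A strict isomorphism of
formal group laws induces an isomorphism of these functors.

\begin{corollary}\label{cor:Dictionary}
Homotopy classes of $H$-maps $Y_F\to Y_{F'}$ correspond bijectively to
natural homomorphisms $I_F\to I_{F'}$. Under this correspondence,
equivalences correspond to isomorphisms.
\end{corollary}
\begin{proof}
A natural homomorphism is continuous, so by Proposition \ref{prop:Yoneda}
it is induced by a unique class $f\in[Y,Y]$. The case $k=2$ of the
proposition shows that $f$ is an $H$-map. The converse is clear, and the
correspondence respects composition.
\end{proof}

\section{Triangularity}\label{sec:Triangularity}

In this section we give a criterion for a natural homomorphism to be
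invertible. Let $N$ be one of the functors $I$ and $K$, with ordinary
addition, and let $T\colon N\to I_F$ be a natural homomorphism. Let $Q$
be a $p$-group which is nontrivial if $N=I$ and noncyclic if $N=K$, so
that $e_Q\in N(Q)\otimes\Q$.

\begin{definition}
The \emph{diagonal entry} $\lambda_Q(T)$ is the value at $e_Q$ of the
linear function $x\mapsto L_Q(Tx)$, extended from $N(Q)$ to
$N(Q)\otimes\Q$.
\end{definition}

Fix a $p$-group $P$. List representatives $1=Q_0,Q_1,\dots,Q_n$ of its
conjugacy classes of subgroups, with the cyclic ones first and the
noncyclic ones last, each in order of increasing size. Every proper
subgroup of $Q_i$ is then conjugate to some $Q_j$ with $j<i$. Put
\[
  I_i=\{x\in I(P)\mid m_{Q_j}(x)=0\text{ for all } j<i\}.
\]
This gives a filtration $I(P)=I_1\supseteq\dots\supseteq I_{n+1}=0$ in
which $K(P)$ is one of the terms. Each $I_i$ is a subgroup for both $+$
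and $+_F$.

For $1\le i\le n$ we have $m_{Q_i}(I_i)=p^{a_i}\Zp$ for some integer
$a_i\ge1$. So $m_{Q_i}$ identifies the quotient $I_i/I_{i+1}$, formed
with respect to $+$, with $p^{a_i}\Zp$. By (F3), the map $L_{Q_i}$
identifies the quotient formed with respect to $+_F$ with the same group
$p^{a_i}\Zp$.

\begin{lemma}\label{lem:Triangular}
If $I_i\subseteq N(P)$, then $T(I_i)\subseteq I_i$. Under the
identifications above, $T$ acts on $I_i/I_{i+1}$ as multiplication by
$\lambda_{Q_i}(T)$. In particular the diagonal entries lie in $\Zp$.
\end{lemma}
\begin{proof}
An element $x\in I_i$ restricts to zero on $Q_j$ for $j<i$. By naturality
so does $Tx$. The restriction of $x$ to $Q_i$ is $m_{Q_i}(x)\,e_{Q_i}$,
so naturality also gives $L_{Q_i}(Tx)=\lambda_{Q_i}(T)\,m_{Q_i}(x)$.
\end{proof}

Induction along the filtration now gives the criterion.

\begin{proposition}\label{prop:Criterion}
Let $T\colon N\to I_F$ be a natural homomorphism.
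\begin{itemize}
\item[(a)] If $\lambda_Q(T)$ is a unit for all noncyclic $Q$, then $T$
restricts to an isomorphism $K\to K_F$.
\item[(b)] If $N=I$ and $\lambda_Q(T)$ is a unit for all nontrivial
cyclic $Q$, then $T$ induces an isomorphism $I/K\to I_F/K_F$.
\item[(c)] If $N=I$ and all diagonal entries are units, then $T$ is an
isomorphism.
\end{itemize}
\end{proposition}

We will also need to replace an endomorphism by an idempotent.

\begin{lemma}\label{lem:Idempotent}
Let $M$ be a functor with values in finitely generated $\Zp$-modules, and
let $\theta$ be a natural endomorphism of $M$. The powers $\theta^{n!}$
converge to a natural idempotent $\theta^\infty$. Let $M'\subseteq M(P)$
be a $\theta$-invariant submodule. If $\theta$ is invertible on $M'$,
then $\theta^\infty$ is the identity on $M'$. If $\theta$ is nilpotent on
$M'/pM'$, then $\theta^\infty$ vanishes on $M'$.
\end{lemma}
\begin{proof}
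For an element $\theta$ of a finite monoid, the sequence $\theta^{n!}$ is
eventually constant and its value is idempotent. Apply this to the
endomorphisms of $M(P)/p^aM(P)$ and of $M'/p^aM'$ for all $a$.
\end{proof}

\section{Additive operations}\label{sec:Additive}

In this section $p$ is any prime and $T\colon I\to I$ is a natural
homomorphism. For a $p$-group $Q$ and a finite $Q$-set $X$, put
\[
  a(X)=m_Q\bigl(T([X]-|X|)\bigr)\in p\Zp.
\]
This is additive in $X$. By naturality it does not change when $Q$ is
replaced by its image in the symmetric group of $X$. Naturality also
shows that the mark of $T([X]-|X|)$ at a subgroup $R\le Q$ is $a(X|_R)$.
For an abelian $p$-group $H$ we write $a(H)$ for the value on the regular
$H$-set. Note that $a(1)=0$.

The following congruence is the source of all our negative results. It
concerns abelian groups, but its proof uses nonabelian ones.

\begin{proposition}\label{prop:Divisibility}
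For every abelian $p$-group $H$ and every $k\ge0$,
\[ a(H\times C_{p^k})\in p^k\Zp. \]
\end{proposition}
\begin{proof}
Let $W_0$ be the trivial group acting on a one-point set $U_0$. Let
$W_n=W_{n-1}\wr C_p$ act in the usual way on the disjoint union $U_n$ of
$p$ copies of $U_{n-1}$. Let $\mu_{n,k}$ be the average, over
$g\in W_n$, of the number of cycles of length $p^k$ of $g$ on $U_n$.

A proportion $1/p$ of the elements of $W_n$ lie in the base group
$W_{n-1}^p$. On average these have $p\,\mu_{n-1,k}$ cycles of length
$p^k$. Now take $g=(g_1,\dots,g_p;c)$ with $c\ne1$. Its cycles of length
$p^k$ correspond to the cycles of length $p^{k-1}$ of the product of the
$g_i$, taken in an order determined by $c$. This product is uniformly
distributed in $W_{n-1}$. Hence
\[
  \mu_{n,k}=\mu_{n-1,k}+\Bigl(1-\frac1p\Bigr)\mu_{n-1,k-1},
\]
where $\mu_{n-1,-1}=0$. It follows that
$\mu_{n,k}=\binom{n}{k}(1-1/p)^k$.

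Consider the $(H\times W_n)$-set $X=H\times U_n$. For $g\in W_n$, the
group $H\times\langle g\rangle$ has one orbit on $X$ for each cycle of
$g$. On the orbit belonging to a cycle of length $p^k$, it acts through
the regular action of $H\times C_{p^k}$. Applying \eqref{eq:Congruence}
to $T([X]-|X|)$, we therefore obtain
\[
  \sum_{k=0}^n\binom{n}{k}\Bigl(\frac{p-1}{p}\Bigr)^k
  a(H\times C_{p^k})\in\Zp .
\]
This holds for every $n$, and the result follows by induction on $n$.
\end{proof}

\begin{theorem}\label{thm:NoSection}
If a natural homomorphism $T\colon I\to I$ vanishes on $K$, then it
vanishes on $I(C_p)$.
\end{theorem}
\begin{proof}
Put $c_k=a(C_{p^k})$ and $d_k=a(C_p\times C_{p^k})$, so that $c_0=0$ and
$d_0=c_1$. For $k\ge1$ let $H=C_p\times C_{p^k}$, and let $B\le H$ be the
subgroup isomorphic to $C_p\times C_p$. Consider
\[
  y=[H/1]-\sum_{R}[H/R]+p\,[H/B],
\]
where $R$ runs over the $p+1$ subgroups of order $p$ in $B$. Its mark at
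the trivial subgroup is $|H:B|\,(p^2-(p+1)p+p)=0$. Its mark at each $R$
is $|H:B|\,(-p+p)=0$. Its marks at subgroups not contained in $B$ are
zero as well. Hence $y\in K(H)$, and so $Ty=0$.

One of the quotients $H/R$ is isomorphic to $C_p\times C_{p^{k-1}}$, the
other $p$ are isomorphic to $C_{p^k}$, and $H/B\cong C_{p^{k-1}}$. The
equation $m_H(Ty)=0$ therefore reads
\[
  d_k-d_{k-1}-p\,c_k+p\,c_{k-1}=0.
\]
Thus $d_k-p\,c_k$ is independent of $k\ge0$, and it equals $c_1$. By
Proposition \ref{prop:Divisibility} it lies in $p^k\Zp$ for every $k$. We
conclude that $c_1=0$. So both marks of $T([C_p]-p)$ vanish, and
$[C_p]-p$ generates $I(C_p)$.
\end{proof}

\begin{remark}
By the Ritter--Segal theorem \cite{Rit,Seg72}, the quotient $I(P)/K(P)$
is the augmentation ideal in the rational representation ring of $P$,
tensored with $\Zp$. Theorem \ref{thm:NoSection} shows that there is no
natural additive way to write rational representations of $p$-groups in
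terms of permutation representations, even after multiplying by a fixed
power of $p$. In contrast, Boltje \cite{Bol} gave a natural additive way
to write complex representations in terms of monomial ones.
\end{remark}

\begin{proposition}\label{prop:Congruent}
The diagonal entries of a natural homomorphism $T\colon I\to I$ are all
congruent modulo $p$.
\end{proposition}
\begin{proof}
By \eqref{eq:Idempotent}, the diagonal entry at a group of rank $r\ge1$
is
\[
  \lambda_r=\sum_{j=1}^r(-1)^jp^{\binom{j}{2}-j}\gb{r}{j}\,a(C_p^j).
\]
Each $a(C_p^j)$ is divisible by $p$, and $\binom j2-j\ge0$ for $j\ge3$.
Hence
\[
  \lambda_r\equiv\frac{a(C_p^2)-a(C_p)}{p}\equiv\lambda_2\pmod p
  \qquad\text{for } r\ge2.
\]
Suppose that $\lambda_1\not\equiv\lambda_2 \pmod p$, and put
$\theta=T-\lambda_2\cdot\mathrm{id}$. By Lemma \ref{lem:Triangular},
$\theta$ is invertible on $I(C_p)$, and on each $K(P)$ it has a
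triangular matrix with diagonal entries in $p\Zp$. By Lemma
\ref{lem:Idempotent}, $\theta^\infty$ vanishes on $K$ and is the identity
on $I(C_p)$. This contradicts Theorem \ref{thm:NoSection}.
\end{proof}

To return to topology, recall that $Y$ is $(2p-4)$-connected and that
$\pi_{2p-3}(Y)\cong\Z/p$.

\begin{lemma}\label{lem:Bottom}
Let $\xi=[C_p]-p$, and let $f\colon Y\to Y$ be any map. If
$f_*\xi=\lambda\xi$, then $f$ acts on $\pi_{2p-3}(Y)$ as multiplication
by $\lambda$.
\end{lemma}
\begin{proof}
Let $\iota$ generate $H^{2p-3}(Y;\Fp)$. It is primitive, so
$x\mapsto x^*\iota$ is a homomorphism $I(C_p)\to H^{2p-3}(BC_p;\Fp)$. The
map $H_{2p-3}(C_p;\Fp)\to H_{2p-3}(\Sigma_p;\Fp)$ is an isomorphism of
nonzero groups, and $H_*(\Sigma_p;\Fp)\to H_*(\Sigma_\infty;\Fp)$ is
injective \cite{Nak}. Hence $\xi^*\iota\ne0$. Since
$\xi^*f^*\iota=\lambda\,\xi^*\iota$, we get $f^*\iota=\lambda\iota$. The
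Hurewicz theorem completes the proof.
\end{proof}

\begin{theorem}\label{thm:Atomic}
Give $Y$ the loop sum, and let $f\colon Y\to Y$ be an $H$-map. If $f$ is
nonzero on $\pi_{2p-3}(Y)$, then it is an equivalence. Otherwise it is
nilpotent on every homotopy group. Consequently $Y$ is not equivalent as
an $H$-space to a product of two noncontractible $H$-spaces.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:Bottom}, $f$ acts on $\pi_{2p-3}(Y)$ by
$\lambda_{C_p}(f_*)$. If this is a unit, then all diagonal entries of
$f_*$ are units by Proposition \ref{prop:Congruent}. Then $f$ is an
equivalence by Proposition \ref{prop:Criterion}(c) and Corollary
\ref{cor:Dictionary}.

Otherwise all diagonal entries lie in $p\Zp$, and $(f_*)^\infty=0$.
Evaluation on the elements $\xi_P$ from the proof of Proposition
\ref{prop:Yoneda} is a continuous injection of the compact space $[Y,Y]$
into a product of groups $I(P)$, so it is an embedding. Hence $f^{n!}$
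converges to $0$ in $[Y,Y]$. This means that it is null on any given
finite subcomplex when $n$ is large, so $f$ is nilpotent on each of the
finite groups $\pi_i(Y)$.

Finally, suppose that $Y$ is a product of two $H$-spaces. The projection
onto the factor which carries $\pi_{2p-3}$ defines an $H$-map $Y\to Y$
which is nonzero on that group. It is therefore an equivalence, and the
other factor is contractible.
\end{proof}

\section{Exponentials}\label{sec:Exponentials}

For the rest of the paper $p$ is odd. In this section we determine the
functor $I_F$ for every formal group law $F$. The first step is a natural
homomorphism $I\to I_F$, which we construct by way of Witt vectors. The
relation between symmetric powers and Witt vectors that we use is
familiar from the work of Dress--Siebeneicher \cite{DS}. The passage from
Witt vectors to $F$ is Cartier's (see \cite{Haz}).

For a sequence $z=(z_0,z_1,\dots)$ in a commutative ring, regarded as a
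$p$-typical Witt vector, the ghost components are
\[ w_i(z)=\sum_{k=0}^i p^kz_k^{p^{i-k}}. \]
For $Q\le P$ and $i\ge0$, let $\omega_{i,Q}\colon A(P)\to\Zp$ be the
linear function which sends a $P$-set to the number of its points lying
in $Q$-orbits of size at most $p^i$. These functions are natural, in the
sense that $\omega_{i,Q}(\varphi^*x)=\omega_{i,\varphi(Q)}(x)$.

\begin{lemma}\label{lem:Witt}
For every $x\in I(P)$ there is a Witt vector $s(x)$ with components in
$I(P)$ such that
\[ m_Q\bigl(w_i(s(x))\bigr)=\omega_{i,Q}(x) \]
for all $i\ge0$ and all $Q\le P$.
\end{lemma}
\begin{proof}
For a finite $P$-set $X$, write
\[
  \sum_{n\ge0}[\Sym^nX]\,t^n=\prod_{d\ge1}(1-x_dt^d)^{-1}
\]
with uniquely determined $x_d\in A(P)$. A multiset in $X$ is fixed by $Q$
exactly when it is a sum of $Q$-orbits. So applying $m_Q$ to the left
side gives $\prod_O(1-t^{|O|})^{-1}$, where $O$ runs over the $Q$-orbits
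in $X$. Apply $t\frac{d}{dt}\log$ to both sides and compare the
coefficients of $t^{p^i}$. This gives
\[
  \sum_{k=0}^ip^k\,m_Q(x_{p^k})^{p^{i-k}}
  =\sum_{|O|\le p^i}|O|=\omega_{i,Q}([X]).
\]
Thus $s([X])=(x_1,x_p,x_{p^2},\dots)$ has the required ghost components.

The Witt vectors of $A(P)$ form a pro-$p$ abelian group, and the ghost
components are continuous homomorphisms. We may therefore extend $s$
linearly over $\Zp$ from the basis of transitive $P$-sets. If
$x\in I(P)$, then $\omega_{i,1}(x)=m_1(x)=0$ for all $i$. Hence $m_1$
annihilates every component of $s(x)$.
\end{proof}

Call a Witt vector $z$ with components in $I(P)$ \emph{admissible} if
$w_i(z)=0$ for all large $i$. The vector $s(x)$ is admissible, since
$\omega_{i,Q}(x)=m_1(x)=0$ when $p^i\ge|P|$.

\begin{lemma}\label{lem:Converge}
The components of an admissible Witt vector tend to zero.
\end{lemma}
\begin{proof}
It suffices to treat one mark at a time. So let $z_k\in p\Zp$, and
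suppose that $w_i(z)=0$ for $i\ge i_0$. We claim that $\nu(z_k)\ge B_k$,
where $B_k=\max(1,k-i_0+2)$. This is clear for $k<i_0$. For $j\ge i_0$ we
have
\[ z_j=-\sum_{d=1}^{j}p^{-d}z_{j-d}^{p^d}. \]
Since $p$ is odd, $p^d-1\ge2d$. By induction, the term with index $d$ has
valuation at least
\[
  p^dB_{j-d}-d\ \ge\ B_{j-d}+(p^d-1)-d\ \ge\ B_{j-d}+d\ \ge\ B_j .
  \qedhere
\]
\end{proof}

Now let $F$ be $p$-typical, with logarithm $\sum_ib_it^{p^i}/p^i$.

\begin{lemma}\label{lem:Cartier}
For every admissible Witt vector $z$ there is a unique element
$\gamma(z)\in I(P)$ such that, for all $Q\le P$,
\[
  L_Q(\gamma(z))=\sum_{i\ge0}\frac{b_i}{p^i}\,m_Q(w_i(z)).
\]
\end{lemma}
\begin{proof}
Uniqueness holds because the $L_Q$ are jointly injective. For existence,
define power series $\gamma_k(t)$ without constant term by
\[
  \ell_F(\gamma_k(t))=\sum_{j\ge0}b_{k+j}\,t^{p^j}/p^j .
\]
Then $\gamma_0(t)=t$. Comparing logarithms shows that $\gamma_{k+1}(t^p)$
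is the $F$-sum of the series $\gamma_k(\zeta t)$, where $\zeta$ runs over
the $p$-th roots of unity. By induction, the coefficients of
$\gamma_{k+1}$ lie in $\Q_p$ and are integral over $\Zp$, so they lie in
$\Zp$.

By Lemma \ref{lem:Converge}, the $F$-sum of the elements $\gamma_k(z_k)$
converges in $I(P)$. Call it $\gamma(z)$. Then
\[
  L_Q(\gamma(z))=\sum_{k\ge0}\sum_{j\ge0}
     \frac{b_{k+j}}{p^j}\,m_Q(z_k)^{p^j}.
\]
The term with indices $(k,j)$ has valuation at least
$p^j\nu(m_Q(z_k))-j$, which tends to infinity with $k+j$. We may
therefore collect the terms with $k+j=i$, and this gives the formula.
\end{proof}

\begin{definition}
The \emph{exponential} of $F$ is the map $E_F\colon I\to I_F$ given by
$E_F(x)=\gamma(s(x))$.
\end{definition}

By construction,
\begin{equation}\label{eq:Exponential}
  L_Q(E_Fx)=\sum_{i\ge0}\frac{b_i}{p^i}\,\omega_{i,Q}(x),
\end{equation}
where the sum is finite. The right side is linear and natural in $x$, so
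$E_F$ is a natural homomorphism. Its diagonal entries are given by an
alternating sum of the kind that occurs in Rezk's formula for the
logarithm \cite{Rez}.

\begin{proposition}\label{prop:Diagonal}
If $Q$ has rank $r\ge1$, then
\[
  \lambda_Q(E_F)=\sum_{i=0}^{r-1}(-1)^ip^{\binom i2}\gb{r-1}{i}\,b_i .
\]
This equals $1$ for $r=1$, and it is congruent to $1-b_1$ modulo $p$ for
$r\ge2$. For $F=F_u$ it equals $\prod_{i=0}^{r-2}(1-p^iu)$.
\end{proposition}
\begin{proof}
By \eqref{eq:Idempotent},
\[
  \omega_{i,Q}(e_Q)=\sum_{j=0}^i(-1)^jp^{\binom j2}\gb{r}{j}
   =(-1)^ip^{\binom{i+1}{2}}\gb{r-1}{i}.
\]
Here the sum telescopes because
$\gb rj=p^j\gb{r-1}{j}+\gb{r-1}{j-1}$. Substituting into
\eqref{eq:Exponential} gives the formula. The terms with $i\ge2$ are
divisible by $p$, which gives the congruence. The last statement is the
Gaussian binomial theorem.
\end{proof}

\begin{corollary}\label{cor:Generic}
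If $b_1\not\equiv1\pmod p$, then $E_F\colon I\to I_F$ is an isomorphism.
\end{corollary}
\begin{proof}
Apply Proposition \ref{prop:Criterion}(c).
\end{proof}

In the remaining case $F$ has height one. We show next that the failure
of $E_F$ to be invertible is then accounted for by the single factor
$1-u$.

\begin{proposition}\label{prop:Divide}
Let $F=F_u$. There is a natural isomorphism $D\colon K\to K_F$ such that
$E_F(x)=D((1-u)x)$ for all $x\in K(P)$.
\end{proposition}
\begin{proof}
Let $V$ be the Verschiebung. For $x\in K(P)$, the series
$z=\sum_{k\ge0}V^ks(x)$ converges in the Witt vectors of $A(P)$. Its
components lie in $I(P)$, because $m_1$ annihilates $s(x)$. Since
$w_j(V^ks)=p^kw_{j-k}(s)$ for $j\ge k$, and $w_j(V^ks)=0$ for $j<k$, we
have
\[
  m_Q(w_j(z))=p^j\,y_{j,Q}(x),\qquad\text{where}\quad
  y_{j,Q}=\sum_{i=0}^jp^{-i}\omega_{i,Q}.
\]

We claim that $z$ is admissible. Let $X$ be a transitive $Q$-set with
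$p^k$ elements. Then $\omega_{i,Q}([X]-p^k)$ equals $-p^k$ for $i<k$ and
$0$ for $i\ge k$. So for $j\ge k$,
\[
  y_{j,Q}([X]-p^k)=-(p+p^2+\dots+p^k)
   =\frac{p}{p-1}\,\orb_Q([X]-p^k).
\]
By linearity, $y_{j,Q}=\frac{p}{p-1}\orb_Q$ on $I(P)$ whenever
$p^j\ge|P|$. This function vanishes on $K(P)$ by \eqref{eq:Orbits}, which
proves the claim.

Put $D(x)=\gamma(z)$. Then
\[
  L_Q(Dx)=\sum_{j\ge0}u^j\,y_{j,Q}(x),
\]
a finite sum which is linear and natural in $x$. So $D\colon K\to I_F$ is
a natural homomorphism. For $x\in K(P)\otimes\Q$ and an indeterminate $t$
we have the identity of polynomials
\begin{equation}\label{eq:Polynomial}
  (1-t)\sum_{j\ge0}t^j\,y_{j,Q}(x)
   =\sum_{j\ge0}t^jp^{-j}\omega_{j,Q}(x).
\end{equation}
Setting $t=u$ and comparing with \eqref{eq:Exponential} shows that
$D((1-u)x)=E_F(x)$.

Finally, let $Q$ have rank $r\ge2$ and take $x=e_Q$ in
\eqref{eq:Polynomial}. By the proof of Proposition \ref{prop:Diagonal},
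the right side is $\prod_{i=0}^{r-2}(1-p^it)$. Dividing by $1-t$ and then
setting $t=u$, we find that
\[ \lambda_Q(D)=\prod_{i=1}^{r-2}(1-p^iu). \]
This is a unit, so $D$ is an isomorphism onto $K_F$ by Proposition
\ref{prop:Criterion}(a).
\end{proof}

\begin{definition}
For $c\in\Zp$, let $M_c$ be the functor
\[
  M_c=(I\oplus K)\big/\{(x,-cx)\mid x\in K\}.
\]
\end{definition}

The maps $y\mapsto(0,y)$ and $(x,y)\mapsto x+K$ form a short exact
sequence
\begin{equation}\label{eq:Extension}
  0\longrightarrow K\longrightarrow M_c\longrightarrow I/K
  \longrightarrow0 .
\end{equation}
Note that $M_1\cong I$ and $M_0\cong I/K\oplus K$.

\begin{theorem}\label{thm:Structure}
For every formal group law $F$ over $\Zp$ there is a natural isomorphism
$I_F\cong M_{1-u(F)}$.
\end{theorem}
\begin{proof}
Suppose first that $b_1$ is not a unit, so that $u(F)=0$. By (F1) we may
assume that $F$ is $p$-typical. Then $I_F\cong I\cong M_1$ by Corollary
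\ref{cor:Generic}.

If $b_1$ is a unit, then by (F2) we may assume that $F=F_u$ with
$u=u(F)$. By Proposition \ref{prop:Divide}, the formula
\[ (x,y)\longmapsto E_F(x)+_FD(y) \]
defines a natural homomorphism $M_{1-u}\to I_F$ which maps the subfunctor
$K$ isomorphically onto $K_F$. The induced map $I/K\to I_F/K_F$ is the
one induced by $E_F$. It is an isomorphism by Propositions
\ref{prop:Diagonal} and \ref{prop:Criterion}(b).
\end{proof}

\section{Classification}\label{sec:Classification}

It remains to decide which of the functors $M_c$ are isomorphic. We
regard $K$ as a subfunctor of $M_c$ by \eqref{eq:Extension}. It consists
precisely of the elements which restrict to zero on all cyclic subgroups.
Indeed, $M_c(C)=I(C)$ for cyclic $C$, so such an element has zero image
in $I/K$. It follows that every natural homomorphism $M_c\to M_{c'}$
carries $K$ into $K$.

\begin{proposition}\label{prop:Distinct}
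The functors $M_c$ and $M_{c'}$ are isomorphic if and only if
$\nu(c)=\nu(c')$.
\end{proposition}
\begin{proof}
If $c=dc'$ with $d\in\Zp$, then
\[
  \rho\colon M_{c'}\longrightarrow M_c,\qquad(x,y)\longmapsto(x,dy)
\]
is a well-defined natural homomorphism. It is multiplication by $d$ on
$K$ and induces the identity on $I/K$. When $\nu(c)=\nu(c')$ we can
choose $d$ to be a unit, and then $\rho$ is an isomorphism.

Now suppose that $\nu(c)>\nu(c')$. Then $c'\ne0$ and $d\in p\Zp$. Assume
that there is an isomorphism $\phi\colon M_c\to M_{c'}$. The endomorphism
$\theta=\phi\rho$ of $M_{c'}$ maps $K$ into $pK$, and it is invertible on
$M_{c'}(C_p)=I(C_p)$. By Lemma \ref{lem:Idempotent}, $\theta^\infty$
vanishes on $K$ and is the identity on $M_{c'}(C_p)$. Let $T$ be the
composite
\[
  I\xrightarrow{\ x\mapsto(x,0)\ }M_{c'}
   \xrightarrow{\ \theta^\infty\ }M_{c'}
   \xrightarrow{\ (x,y)\mapsto c'x+y\ }I .
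\]
The first map carries $K$ into $K$, so $T$ vanishes on $K$. On $I(C_p)$
it is multiplication by $c'\ne0$. This contradicts Theorem
\ref{thm:NoSection}.
\end{proof}

\begin{theorem}\label{thm:Classification}
Let $F$ and $F'$ be formal group laws over $\Zp$, with $p$ odd. The
$H$-spaces $Y_F$ and $Y_{F'}$ are equivalent if and only if
$\delta(F)=\delta(F')$. Every value in $\{0,1,2,\dots,\infty\}$ is
attained by $\delta$.
\end{theorem}
\begin{proof}
The first statement follows from Corollary \ref{cor:Dictionary}, Theorem
\ref{thm:Structure} and Proposition \ref{prop:Distinct}. For the second,
the law $F_u$ has $\delta=n$ when $u=1-p^n$ with $n\ge0$, and it has
$\delta=\infty$ when $u=1$.
\end{proof}

The multiplicative law has logarithm $\sum_n(-1)^{n-1}t^n/n$. So all its
coefficients $b_i$ equal $1$, and it is strictly isomorphic to $F_1$.
Theorem \ref{thm:Classification} already distinguishes it from the
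additive law, but we can say more.

\begin{theorem}\label{thm:SG}
For odd $p$, every $H$-map $SG_{(p)}\to(Q_0S^0)_{(p)}$ is zero on
$\pi_{2p-3}$. In particular these two $H$-spaces are not equivalent.
\end{theorem}
\begin{proof}
Let $F$ be the multiplicative law, and let $f\colon Y_F\to Y$ be an
$H$-map. Let $E\colon I\to I_{F_1}\cong I_F$ be the exponential of $F_1$
followed by the isomorphism induced by a strict isomorphism. By
Proposition \ref{prop:Divide} it vanishes on $K$, and by Proposition
\ref{prop:Diagonal} and Lemma \ref{lem:Triangular} it is bijective on
$I(C_p)$. Theorem \ref{thm:NoSection}, applied to $f_*E$, shows that
$f_*$ is zero on $I_F(C_p)$. The result follows from Lemma
\ref{lem:Bottom}.
\end{proof}

\begin{remark}
A natural transformation defined on finite connected complexes extends to
all connected complexes by passing to the inverse limit, and it is then
represented by a self-map of $Y$. So Theorem \ref{thm:Classification} can
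be stated without mentioning $H$-spaces. The groups
$(\widetilde{\pi}^0(X)_{(p)},+_F)$ and
$(\widetilde{\pi}^0(X)_{(p)},+_{F'})$ are isomorphic naturally in the
finite connected complex $X$ if and only if $\delta(F)=\delta(F')$.
\end{remark}

There is also a consequence for unstable mapping spaces. Let $SF(n)$ be
the monoid of based self-maps of $S^n$ of degree one.

\begin{corollary}\label{cor:Finite}
For each odd prime $p$ there is an integer $N$ such that the $N$-th
Postnikov sections of $SG_{(p)}$ and $(Q_0S^0)_{(p)}$ are not equivalent
as $H$-spaces. For $n\ge N+2$, the $H$-spaces $SF(n)$ and $\Omega^n_0S^n$
are not equivalent at $p$.
\end{corollary}
\begin{proof}
The homotopy classes of $H$-equivalences between the $N$-th Postnikov
sections form an inverse system of finite sets. Suppose that all these
sets are nonempty. Then so is their inverse limit. For $k=1,2$, the set
$[Y^k,Y]$ is the inverse limit of the finite sets of homotopy classes of
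maps from $Y^k$ to the Postnikov sections of $Y$. So an element of the
limit defines an equivalence $SG_{(p)}\to Y$ which is an $H$-map,
contrary to Theorem \ref{thm:SG}.

The second statement follows from the first, because the stabilization
maps $SF(n)\to SG$ and $\Omega^n_0S^n\to Q_0S^0$ are $H$-maps which
induce isomorphisms on $\pi_i$ for $i\le n-2$.
\end{proof}

We end with two examples.

\begin{example}
The law $F(x,y)=(x+y)/(1-xy)$ has logarithm $\arctan t$, so
$u(F)=(-1)^{(p-1)/2}$. The $H$-space $Y_F$ is therefore equivalent to
$SG_{(p)}$ when $p\equiv1\pmod4$, and to $(Q_0S^0)_{(p)}$ with loop sum
when $p\equiv3\pmod4$.
\end{example}

\begin{example}\label{ex:Elliptic}
Let $F$ be the formal group law of an elliptic curve $C$ over $\Zp$ with
good reduction, and write $|C(\Fp)|=1-a_p+p$. If the reduction is
supersingular, then $u(F)=0$ and $p$ divides $a_p$. If it is ordinary,
then $u=u(F)$ is the unit root of $t^2-a_pt+p$ \cite{Hon}, and
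$|C(\Fp)|=(1-u)(1-p/u)$. In both cases
\[ \delta(F)=\nu\bigl(|C(\Fp)|\bigr). \]
So $Y_F$ is equivalent to $(Q_0S^0)_{(p)}$ with loop sum exactly when $p$
does not divide $|C(\Fp)|$, and it is never equivalent to $SG_{(p)}$.
\end{example}

\end{document}
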